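\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence of iterated projection bodies\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the iterated projection bodies $\Pi^mK$ converge to the ball for every convex body $K\subset\R^d$, $d\ge3$, whose Banach--Mazur distance to the ball is at most $1+d^{-C}$, where $C$ is an absolute constant. The optimal rate of convergence is $(3/(d+1))^m$. For bodies of revolution no closeness is needed: all of them converge to the ball, except for cylinders. As an application, we obtain a sharp stability estimate for Petty's inequality on the volume of the projection body.
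\end{abstract}

\section{Introduction}

Throughout, $d\ge3$ and $n=d-1$. A \emph{convex body} is a compact convex subset of $\R^d$ with interior points. Its volume, support function and radial function are $|K|$, $h_K$ and $\rho_K$. Its surface area measure is $S_K$, with total mass $S(K)$. The Euclidean unit ball of $\R^d$ is $B$, and $\omega_k$ is the volume of the unit ball of $\R^k$. The \emph{Banach--Mazur distance} $d_{BM}(K,B)$ is the least $t\ge1$ such that a translate of $K$ lies between $E$ and $tE$ for some origin-centred ellipsoid $E$. Our reference for convexity is \cite{Sc2}.

The \emph{projection body} $\Pi K$ is given by
$$h_{\Pi K}(u)=\big|K|u^\perp\big|=\frac12\int_{\Sp^{d-1}}|\ip uy|\,dS_K(y),\qquad u\in\Sp^{d-1}.$$
Since $\Pi(TK)=|\det T|\,T^{-t}\Pi K$, the operator $\Pi$ acts on affine classes of bodies. It fixes the class of the ball, but also those of the cube and of the circular cylinder, and Weil \cite{W} found all polytopes homothetic to their second projection body. Saroglou and Zvavitch \cite{SZ} suggested that $\Pi^mK$ should nevertheless tend to the ball whenever $S_K$ is absolutely continuous, and they proved a local version.

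\begin{oldtheorem}[\cite{SZ}]\label{A}
For each $d\ge3$ there is $\varepsilon_d>0$ such that $d_{BM}(\Pi^mK,B)\to1$ whenever the surface area measure of some linear image of $K$ has a density $f$ with $\|f-1\|_\infty<\varepsilon_d$.
\end{oldtheorem}

This hypothesis restricts the second derivatives of $h_K$, and so do those of the later results known to us. Ivaki \cite{Iv} proved that only ellipsoids solve $\Pi^2K=cK$ in a $C^2$-neighbourhood of the ball. Ortega-Moreno and Schuster \cite{OS} and Ortega-Moreno \cite{Or} treated fixed points and iterations of regular Minkowski valuations in such neighbourhoods. More is known for the intersection body operator: the ball attracts a full Banach--Mazur neighbourhood \cite{FNRZ}, and the periodic points have been classified \cite{MSY}.

We remove the regularity assumption from Theorem \ref{A}. Consider the isoperimetric deficit and its affine minimum,
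$$\iota(K)=\frac{S(K)/S(B)}{(|K|/|B|)^{n/d}}-1,\qquad \delta(K)=\min_{T\in GL(d)}\iota(TK).$$
If $B\subset K\subset tB$, then $S(K)\le d|K|$ and so $\iota(K)\le t-1$. Hence $\delta(K)\le d_{BM}(K,B)-1$. We set
$$\lambda=\frac3{d+1}.$$

\begin{theorem}\label{main}
There are absolute constants $C_0,C_1$ such that the following holds for all $d\ge3$. If $K\subset\R^d$ is a convex body with $\delta(K)\le d^{-C_0}$, in particular if $d_{BM}(K,B)\le1+d^{-C_0}$, then
$$d_{BM}(\Pi^mK,B)\le1+d^{C_1}\sqrt{\delta(K)}\,\lambda^m,\qquad m\ge1.$$
The rate is optimal: every $C^\infty$-neighbourhood of $B$ contains a body $K$ such that $d_{BM}(\Pi^mK,B)\ge1+c\lambda^m$ for some $c>0$ and all $m$.
\end{theorem}

Theorem \ref{A} follows, because its hypothesis gives $d_{BM}(\Pi K,B)\le(1+\varepsilon_d)/(1-\varepsilon_d)$. Theorem \ref{main} also covers polytopes, whose iterates never become smooth, and it isolates the ball among \emph{all} periodic points of $\Pi$. A polynomially small threshold for $\delta(K)$ is unavoidable, since the cylinder has $\delta=(2\omega_{d-1}/\omega_d)^{1/d}-1\sim(\log d)/(2d)$.

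Our second result is global. By a \emph{cylinder} we mean the product of a $(d-1)$-dimensional ball and a segment.

\begin{theorem}\label{rev}
Let $K\subset\R^d$, $d\ge3$, be a convex body of revolution which is not a cylinder. Then $d_{BM}(\Pi^mK,B)\le1+C_K\lambda^m$ for some $C_K$ and all $m$. In particular, ellipsoids and cylinders are the only bodies of revolution that are affinely equivalent to one of their iterated projection bodies.
\end{theorem}

For bodies of revolution this confirms the suggestion of \cite{SZ}, without the assumption of absolute continuity.

The iteration is closely tied to the affine invariant $P(K)=|\Pi K|/|K|^{d-1}$. Schneider \cite{Sc1} proved that
\begin{equation}\label{schn}
P(\Pi K)\le P(K),\quad\text{with equality if and only if $K$ is homothetic to $\Pi^2K$.}
\end{equation}
Petty's conjecture on the minimum of $P$ was verified in \cite{SZ} under the hypothesis of Theorem \ref{A}, and by Mielke-Sulz \cite{MS} for bodies of revolution. Two recent preprints settle it, one by Chen, Feng, Li, Xi and Xu for $d=3$ and one by OpenAI for $d\ge4$.

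\begin{oldtheorem}[\cite{CFLXX,OA}]\label{B}
For $d\ge3$ one has $P(K)\ge P(B)$, with equality only for ellipsoids.
\end{oldtheorem}

Theorem \ref{B} does not exclude further solutions of $\Pi^2K=cK$ near the ball, so it does not yield convergence. We use it only in part (ii) of the next theorem.

\begin{theorem}\label{petty}
Let $K\subset\R^d$, $d\ge3$, be a convex body.
\begin{enumerate}
\item[(i)] With absolute constants $C_0,C_1$, if $\delta(K)\le d^{-C_0}$, then
$$P(K)/P(B)\ge1+d(1-\lambda^2)\,\delta(K)-d^{C_1}\delta(K)^{1+1/200}.$$
The coefficient $d(1-\lambda^2)$ cannot be increased.
\item[(ii)] There is $c_d>0$, depending only on $d$, such that
$$1+c_d\,\delta(K)\le P(K)/P(B)\le(1+\delta(K))^d.$$
Consequently, $d_{BM}(\Pi^mK,B)\to1$ whenever $P(K)$ is close enough to $P(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{step}(c) together with Remark \ref{sharp}, and the upper bound in (ii) follows from \eqref{Pid} below. By (i), the lower bound in (ii) holds when $\delta(K)<\delta_*$, for some $\delta_*=\delta_*(d)>0$. For the other bodies we may assume $B\subset K\subset dB$, by John's theorem. Since $\delta$ is upper semicontinuous, those with $\delta(K)\ge\delta_*$ form a compact set. On this set $\delta\le d-1$, and the continuous function $P/P(B)$ exceeds $1$ by Theorem \ref{B}. This proves the lower bound. The last assertion follows from Theorem \ref{main}.
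\end{proof}

Several ingredients come from earlier work. The multiplier $3/(d+1)$ and the removal of second harmonics by a linear map appear in \cite{SZ}, following \cite{FNRZ}. We replace the regularity bootstrap of those papers by an estimate in the Wasserstein metric. Using Minkowski's inequality as the main information about $S_K$ is also the starting point of \cite{OA}. The link between optimal transport and the pair $(\rho_K,h_K)$ goes back to Oliker \cite{Ol}, and second order expansions for nearly spherical convex bodies go back to Fuglede \cite{Fu}.

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we deduce Theorem \ref{rev} from it, by means of a maximum principle.

\section{Iterations near the ball}

We begin with notation. Let $\sigma$ be the uniform probability measure on $\Sp^{d-1}$. Norms $\|\cdot\|_p$ and means refer to $\sigma$, and $\nabla,\Delta$ are the spherical gradient and Laplacian. In this section $C$ denotes absolute constants. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le d^CY$, and we call a number \emph{small} if it is at most $d^{-C}$ for a sufficiently large $C$. Put $\theta=1/200$.

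Let $\RR f(u)$ be the mean of $f$ over $\Sp^{d-1}\cap u^\perp$, and let
$$\CC\nu(u)=\frac1\ell\int|\ip uy|\,d\nu(y),\qquad \ell=\int|x_1|\,d\sigma(x)\ge\frac1d.$$
A function $f$ is identified with the measure $f\,d\sigma$. It is classical (see \cite{Gr}) that both transforms are multipliers on spherical harmonics, that $\CC(\Delta+n)=n\RR$, and that $\RR$ acts in even degree $k$ by the factor $(-1)^{k/2}\frac{1\cdot3\cdots(k-1)}{n(n+2)\cdots(n+k-2)}$. Thus $n\RR$ acts by $\lambda$ in degree $4$, and by factors of modulus at most $\lambda$ in all even degrees $k\ge4$. Set
$$Q(f,g)=\int\big(\ip{\nabla f}{\nabla g}-nfg\big)\,d\sigma,\qquad Q(f)=Q(f,f).$$
If $f$ has mean zero, then $0\le Q(f)\le\|\nabla f\|_2^2$.

We write $v(\cdot)$ for the mixed volume divided by $|B|$, extended multilinearly to differences of support functions. The symbol $f[j]$ stands for $j$ copies of $f$, and omitted arguments are equal to $1=h_B$. Put $v_k(M)=v(h_M[k])$, so that $v_d(M)=|M|/|B|$ and $v_n(M)=S(M)/S(B)$. If $h_M$ has mean $1$, the Aleksandrov--Fenchel inequalities give
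\begin{equation}\label{AF}
1=v_0(M)=v_1(M)\ge v_2(M)\ge\dots\ge v_d(M).
\end{equation}
For $f\in C^2(\Sp^{d-1})$, let $\|f\|_*$ be the larger of $\|f\|_\infty$ and the maximum on the sphere of the operator norm of the Hessian of the $1$-homogeneous extension of $f$. Then $\|f\|_*\pm f$ are support functions. Since mixed area measures are positive, it follows that
\begin{equation}\label{dom}
|v(g,f[j],h_M[k])|\le\|g\|_\infty\|f\|_*^j\,v_k(M).
\end{equation}
Also $v(f[2])=-Q(f)/n$. Hence, if $f$ has mean zero and $\|f\|_*$ is small,
\begin{equation}\label{smooth}
v((1+f)[k])=1-\frac{k(k-1)}{2n}Q(f)+O(\|f\|_*^3).
\end{equation}

By a theorem of Petty \cite{Pe}, the minimum defining $\delta(K)$ is attained, and $\iota(K)=\delta(K)$ if and only if $S_K$ is isotropic, that is, has no harmonic component of degree $2$. Until Proposition \ref{step} we fix a body $K$ in this position. We put $\delta=\delta(K)$ and assume that $\delta$ is small and positive. (If $\delta=0$, then $K$ is a ball.) Let
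$$\mu=S_K/S(K),\qquad h_L=\CC\mu=1+\psi.$$
Then $L$ is a dilate of $\Pi K$, and $\psi$ contains only harmonics of even degree at least $4$. Since $\Pi K=\frac\ell2S(K)L$ and $\Pi B=\frac\ell2S(B)B$, we have, whatever the size of $\delta$,
\begin{equation}\label{Pid}
P(K)/P(B)=(1+\delta)^d\,v_d(L)\le(1+\delta)^d.
\end{equation}

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] There are random points $X,Y$, with laws $\sigma$ and $\mu$, such that $\E|X-Y|^2\le6\delta$. In particular, $\|\psi\|_\infty\lesssim\sqrt\delta$.
\item[(ii)] If $\Phi\in C^2(\Sp^{d-1})$ has mean zero and $\|\Phi\|_*$ is small, then
$$-\int\Phi\,d\mu\le\delta+\tfrac12Q(\Phi)+O(\|\Phi\|_*^3).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Minkowski's first inequality says that, for every convex body $M$,
\begin{equation}\label{mink}
(1+\delta)\int h_M\,d\mu\ge v_d(M)^{1/d}.
\end{equation}
Taking $h_M=1+\Phi$ and using \eqref{smooth}, we obtain (ii).

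For (i), consider the cost $c(x,y)=|x-y|^2/4\in[0,1]$. By Kantorovich duality \cite[Theorem 5.10]{Vi}, the least value of $\E c(X,Y)$ equals $\int F^c\,d\sigma-\int F\,d\mu$. Here $F^c(x)=\min_y(F(y)+c(x,y))$, and $F$ is a continuous function of the form $F(y)=\max_x(G(x)-c(x,y))$. The oscillation of $F$ is at most $1$, so after adding a constant we have $\frac12\le F\le\frac32$.

Let $M=\{z:\ip zy\le F(y)\text{ for all }y\in\Sp^{d-1}\}$. Then $h_M\le F$. For unit vectors with $\ip xy>0$,
$$\frac{F(y)}{\ip xy}\ge F(y)(2-\ip xy)=F(y)\Big(1+\frac{|x-y|^2}2\Big)\ge F(y)+c(x,y).$$
Hence $\rho_M\ge F^c$. By Jensen's inequality and \eqref{mink},
$$\int F^c\,d\sigma\le v_d(M)^{1/d}\le(1+\delta)\int F\,d\mu.$$
The least cost is therefore at most $\frac32\delta$. Finally, $|\psi(u)|\le\ell^{-1}\E|X-Y|$.
\end{proof}

The next lemma is the key estimate, and it is where $d\ge3$ matters. Write $\psi_{>k}$ for the part of $\psi$ of degree greater than $k$.

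\begin{lemma}\label{tail}
For every integer $J\ge0$, $\ \|\nabla\psi_{>2J}\|_2^2\lesssim(J+1)^{-1/2}\delta+\delta^{7/6}$. In particular, $\|\nabla\psi\|_2\lesssim\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite signed measure. The $1$-homogeneous extension of $\CC\nu$ has gradient $\ell^{-1}\int\operatorname{sgn}\ip uy\,y\,d\nu(y)$ at almost every $u$. Moreover,
$$\int\operatorname{sgn}\ip uy\operatorname{sgn}\ip u{y'}\,d\sigma(u)=\frac2\pi\arcsin\ip y{y'}.$$
Expand $t\arcsin t=\sum_{j\ge1}a_jt^{2j}$, where $0<a_j\le Cj^{-3/2}$. Then
$$\|\CC\nu\|_2^2+\|\nabla\CC\nu\|_2^2=\frac2{\pi\ell^2}\sum_{j\ge1}a_j\iint\ip y{y'}^{2j}\,d\nu(y)\,d\nu(y').$$
The $j$-th double integral equals $|\int y^{\otimes2j}d\nu|^2\ge0$. By the Funk--Hecke theorem, it is a combination with nonnegative coefficients of the squared norms of the harmonic components of $\nu$ of degree at most $2j$. We apply the identity to $\mu-\sigma$ with its components of degree at most $2J$ removed. With $g(t)=\sum_{j>J}a_jt^{2j}$ and $\kappa(x,y)=g(\ip xy)$, this gives
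$$\|\nabla\psi_{>2J}\|_2^2\lesssim\iint\kappa\,d(\mu-\sigma)\,d(\mu-\sigma)=\E\,\Xi,$$
where
$$\Xi=\kappa(Y,Y')-\kappa(Y,X')-\kappa(X,Y')+\kappa(X,X').$$
Here $(X,Y)$ and $(X',Y')$ are independent copies of the pair in Lemma \ref{test}.

Put $t=\ip xy$ and $D(x,y)=\sqrt{1-t^2}$. From $t^2\le e^{-D^2}$ we get
$$|g'(t)|\le CD^{-1}e^{-JD^2/2},\qquad|g''(t)|\le CD^{-3}e^{-JD^2/2}.$$
Let $e,e'$ be unit tangent vectors at $x,y$. Then $|\ip ey|\le D$ and $|\ip x{e'}|\le D$. Hence $\kappa$ is $C$-Lipschitz in each variable, and its mixed second derivative satisfies
$$|g''(t)\ip ey\ip x{e'}+g'(t)\ip e{e'}|\le CD^{-1}e^{-JD^2/2}.$$

Now let $D=D(X,X')$. Let $a$ and $a'$ be the geodesic distances from $X$ to $Y$ and from $X'$ to $Y'$, so that $\E a^2\le C\delta$. If $\max(a,a')\le D/4$, then $D(\cdot,\cdot)\ge D/2$ along the two geodesics, and so $|\Xi|\le Caa'D^{-1}e^{-JD^2/8}$. Otherwise we use $|\Xi|\le C\min(a,a')$. This is at most $4Caa'/D$, and when $D>\epsilon$ it is also at most $16C\epsilon^{-2}(a^2a'+aa'^2)$. Thus, for every $\epsilon>0$,
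$$|\Xi|\le C(a^2+a'^2)\,\frac{e^{-JD^2/8}+\mathbf 1_{D\le\epsilon}}{D}+C\epsilon^{-2}(a^2a'+aa'^2).$$
Given $(X,Y)$, the point $X'$ is uniform. So the angle $\phi\in[0,\pi/2]$ with $\sin\phi=D$ has density proportional to $\sin^{d-2}\phi$, and this density is $O(\sin\phi)$ because $d\ge3$. The same holds given $(X',Y')$. Therefore
$$\E|\Xi|\lesssim\big((J+1)^{-1/2}+\epsilon\big)\delta+\epsilon^{-2}\delta^{3/2}.$$
It remains to choose $\epsilon=\delta^{1/6}$.
\end{proof}

\begin{lemma}\label{split}
We can write $\psi=p+q$, where $p$ is smooth, $p$ and $q$ contain only harmonics of even degree at least $4$, and
$$\|p\|_*+\|\RR p\|_*\lesssim\delta^{3/8},\qquad\|\nabla p\|_2+\|q\|_\infty\lesssim\delta^{1/2},\qquad\|\nabla q\|_2\lesssim\delta^{1/2+\theta}.$$
\end{lemma}

\begin{proof}
Let $J=\lceil\delta^{-1/50}\rceil$ and $N=J^3$. Let $\mathcal Mf(u)$ be the mean of $f$ with respect to the probability measure $\pi_u$ proportional to $e^{N\ip ux}d\sigma(x)$. Set $p=\mathcal M\psi$ and $q=\psi-p$, so that $\|q\|_\infty\le2\|\psi\|_\infty$. Differentiating the kernel twice along a great circle gives $\|\mathcal Mf\|_*\le3N^2\|f\|_\infty$. Since $\RR p=\mathcal M\RR\psi$, the first bound follows from Lemma \ref{test}(i).

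Put $t=\ip ux$. The multipliers of $\mathcal M$ are $\eta_k=\int G_k(t)\,d\pi_u$, where $G_k$ is the Gegenbauer polynomial normalized by $G_k(1)=1=\max_{[-1,1]}|G_k|$. In particular $|\eta_k|\le1$, and so $\|\nabla p\|_2\le\|\nabla\psi\|_2$. For even $k$, Markov's inequality $|G_k'|\le k^2$ gives $1-G_k(t)\le k^2(1-t^2)$. The identity $\int\operatorname{div}(e^{Nt}\nabla t)\,d\sigma=0$ gives $N\int(1-t^2)\,d\pi_u=n\int t\,d\pi_u\le n$. Hence $0\le1-\eta_k\le k^2n/N$, and by Lemma \ref{tail}
$$\|\nabla q\|_2\le\frac{4J^2n}N\|\nabla\psi\|_2+2\|\nabla\psi_{>2J}\|_2\lesssim(J^{-1/4}+\delta^{1/12})\sqrt\delta\lesssim\delta^{1/2+\theta}.\qedhere$$
\end{proof}

We have no control over the second derivatives of $q$. Convexity will make up for this, through the following lemma, which also holds for $d=2$.

\begin{lemma}\label{crude}
Let $M$ be a convex body with $h_M=1+f$, where $f$ has mean zero and $\|f\|_\infty\le\frac12$. Then $0\le1-v_k(M)\le8d^3\|\nabla f\|_2^2$ for $0\le k\le d$.
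\end{lemma}

\begin{proof}
Let $t=1-1/d$ and $M'=tM+(1-t)B$. If $f$ is differentiable at $x$, then $M$ contains the point $z=(1+f(x))x+\nabla f(x)$. So $M'$ contains the ball of radius $1/d$ centred at $tz$. If $|\nabla f(x)|\le1/d$, it follows that
$$\rho_{M'}(x)\ge t(1+f(x))+\sqrt{d^{-2}-|\nabla f(x)|^2}\ge1+tf(x)-2d^2|\nabla f(x)|^2.$$
If $|\nabla f(x)|>1/d$, the last expression is negative, so it is again a lower bound for $\rho_{M'}(x)$. Since $\rho^d\ge1+d(\rho-1)$ for $\rho\ge0$, we get $1-v_d(M')\le2d^3\|\nabla f\|_2^2$. On the other hand, \eqref{AF} gives
$$1-v_d(M')=\sum_j\binom djt^j(1-t)^{d-j}(1-v_j(M))\ge t^d(1-v_d(M))\ge\tfrac14(1-v_k(M)).\qedhere$$
\end{proof}

\begin{lemma}\label{expand}
For $2\le k\le d$, $\ v_k(L)=1-\frac{k(k-1)}{2n}Q(p)+O(\delta^{1+\theta})$.
\end{lemma}

\begin{proof}
Let $\beta=(1+2\|p\|_*)^{-1}$, and for $|s|\le1$ put
$$h_s=1+\beta(q+sp)=\beta h_L+\beta\big(2\|p\|_*-(1-s)p\big).$$
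This is a support function of mean $1$. Hence the polynomial $G(s)=v(h_s[k])$ is at most $1$ on $[-1,1]$, and $G(0)=1-O(\delta^{1+2\theta})$ by Lemmas \ref{split} and \ref{crude}. By \eqref{dom} and \eqref{AF}, the terms of $G$ of degree at least $3$ contribute $O(\|p\|_*^3)=O(\delta^{9/8})$. For the quadratic term, the same bounds give
$$v(p[2],h_0[k-2])-v(p[2])=\beta\sum_{j=0}^{k-3}v(q,p[2],h_0[j])=O(\delta^{5/4}).$$
Since $Q(p)\lesssim\delta$ and $\beta=1-O(\delta^{3/8})$, we obtain, uniformly for $|s|\le1$,
$$G(s)=1+sG'(0)-s^2\frac{k(k-1)}{2n}Q(p)+O(\delta^{1+2\theta}).$$
The inequalities $G(\pm\delta^\theta)\le1$ now force $G'(0)=O(\delta^{1+\theta})$. So the asserted formula holds with $G(1)$ in place of $v_k(L)$. Finally, $h_1=(1-\beta)+\beta h_L$, and the binomial expansion together with \eqref{AF} gives
$$\beta^k(1-v_k(L))\le1-G(1)\le1-v_k(L).$$
As $\beta^{-k}=1+O(\delta^{3/8})$, the lemma follows.
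\end{proof}

\begin{proposition}\label{step}
Let $K$ be a convex body for which $\delta=\delta(K)$ is small. Then
\begin{enumerate}
\item[(a)] $d_{BM}(\Pi K,B)\le1+O(\sqrt\delta)$;
\item[(b)] $\delta(\Pi K)\le\lambda^2\delta+O(\delta^{1+\theta})$;
\item[(c)] $P(K)/P(B)\ge1+d(1-\lambda^2)\delta-O(\delta^{1+\theta})$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three statements are affinely invariant, so we may use the setting above. Part (a) follows from Lemma \ref{test}(i). Next, apply Lemma \ref{test}(ii) to
$$\Phi=\lambda^{-2}n\RR p=\lambda^{-2}\CC(\Delta+n)p.$$
By Fubini's theorem and Lemma \ref{split},
$$-\int\Phi\,d\mu=-\lambda^{-2}\int h_L\,(\Delta+n)p\,d\sigma=\lambda^{-2}Q(p,\psi)=\lambda^{-2}Q(p)+O(\delta^{1+\theta}).$$
Since $p$ has only even degrees at least $4$, we have $Q(\Phi)\le\lambda^{-2}Q(p)$. Also $\|\Phi\|_*^3\lesssim\delta^{9/8}$. Hence
$$\tfrac12Q(p)\le\lambda^2\delta+O(\delta^{1+\theta}).$$
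By Lemma \ref{expand},
$$\iota(L)=v_n(L)v_d(L)^{-n/d}-1=\tfrac12Q(p)+O(\delta^{1+\theta}),\qquad v_d(L)=1-\tfrac d2Q(p)+O(\delta^{1+\theta}).$$
The first formula gives (b). The second, together with \eqref{Pid}, gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta_m=\delta(\Pi^mK)$. As long as $\delta_m$ is small, Proposition \ref{step}(b) gives $\delta_{m+1}\le\lambda^2\delta_m(1+A\delta_m^\theta)$ with $A=d^C$. Choose $C_0$ so large that $\delta_0$ is small and $A\delta_0^\theta\le\frac13$. Since $\lambda^2\le\frac9{16}$, induction gives $\delta_m\le(\frac34)^m\delta_0$. So $\prod_m(1+A\delta_m^\theta)$ is bounded by an absolute constant, and
\begin{equation}\label{decay}
\delta_m\le C\lambda^{2m}\delta_0.
\end{equation}
Proposition \ref{step}(a), applied to $\Pi^{m-1}K$, now gives the upper bound.

We turn to optimality, and allow constants to depend on $d$. The function $H(u)=\sum_iu_i^4-\frac3{d+2}$ is a spherical harmonic of degree $4$. For small $\tau>0$, define $K_\tau$ by $h_{K_\tau}=1+\tau H$. All iterates of $K_\tau$ have the symmetries of the cube, so their surface area measures are isotropic. Let $1+\psi_m$ be the support function of the dilate $L_m$ of $\Pi^mK_\tau$ for which $\psi_m$ has mean zero. By \eqref{smooth}, $\delta_0=O(\tau^2)$. Hence Lemmas \ref{test} and \ref{tail} and \eqref{decay} give
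$$\|\psi_m\|_\infty^2+\|\nabla\psi_m\|_2^2=O(\tau^2\lambda^{2m}).$$
Apply Lemma \ref{crude} in $u^\perp$ to a dilate of $L_m|u^\perp$. For almost every $u$ we get
$$h_{\Pi L_m}(u)/\omega_n=(1+\RR\psi_m(u))^n\big(1-O(\RR(|\nabla\psi_m|^2)(u))\big).$$
So $\psi_{m+1}=n\RR\psi_m+O(\tau^2\lambda^{2m})$ in $L^1(\sigma)$, and the numbers $b_m=\int H\psi_m\,d\sigma$ satisfy $b_{m+1}=\lambda b_m+O(\tau^2\lambda^{2m})$. Therefore $\lambda^{-m}b_m=\tau\|H\|_2^2+O(\tau^2)$ uniformly in $m$. For small $\tau$ this gives $\|\psi_m\|_\infty\ge c\tau\lambda^m$.

Suppose that a translate of $L_m$ lies between $E$ and $tE$. By symmetry, so does $L_m$. Averaging $h_E^2$ over the symmetries of the cube, we may take $E$ to be a ball. Then $t\ge\max h_{L_m}/\min h_{L_m}\ge1+\|\psi_m\|_\infty$, which completes the proof.
\end{proof}

\begin{remark}\label{sharp}
The bodies $K_\tau$ also show that Proposition \ref{step}(c) is sharp. Indeed, $h_{\Pi K_\tau}$ is a polynomial in $\tau$ with smooth coefficients, so $\psi_1=\lambda\tau H+O(\tau^2)$ in $C^2$. By \eqref{smooth} and \eqref{Pid},
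$$\delta(K_\tau)=\tfrac12\tau^2Q(H)+O(\tau^3),\qquad P(K_\tau)/P(B)=1+d(1-\lambda^2)\delta(K_\tau)+O(\tau^3).$$
\end{remark}

\section{Proof of Theorem \ref{rev}}

In this section constants may depend on $d$ and on the body. Let $K$ be an origin-symmetric body of revolution about $e_d$. Its \emph{profile} is the arc of $\partial K$ in the quadrant $\{re_1+te_d:r,t\ge0\}$, run from $(0,H_K)$ to $(R_K,0)$. Along it $r$ is nondecreasing, $t$ is nonincreasing, and the slope $\xi=|dt|/dr\in[0,\infty]$ is nondecreasing. The body is a cylinder exactly when $\xi\in\{0,\infty\}$ almost everywhere.

Let $W$ be the modulus of the first coordinate of a uniform point of $\Sp^{n-1}$. Its density on $(0,1)$ is $\frac{2(n-1)\omega_{n-1}}{n\omega_n}(1-x^2)^{(n-3)/2}$. In particular, $ca\le\mathbb P(W\le a)\le Ca$ for $0<a\le1$. For $a,b\ge0$ we have
\begin{align*}
h_K(ae_1+be_d)&=\int\max(a\,dr,\,b\,|dt|),\\
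h_{\Pi K}(ae_1+be_d)&=n\omega_n\,\E\int r^{n-1}\max(aW|dt|,\,b\,dr),
\end{align*}
where the integrals are over the profile of $K$. The second formula is Cauchy's formula combined with $|x+y|+|x-y|=2\max(|x|,|y|)$. Comparing the two, we see that the profile of $\Pi K$ consists of the elements
\begin{equation}\label{elements}
(dr',|dt'|)=n\omega_nr^{n-1}(W|dt|,\,dr),\qquad\xi'=\frac1{W\xi},
\end{equation}
weighted by the law of $W$ and arranged by increasing slope. For $s\in(0,\infty)$ put
$$r_K(s)=\int_{\xi<s}dr,\qquad t_K(s)=\int_{\xi>s}|dt|.$$
We write $r_K(0)$ and $t_K(\infty)$ for their limits, which are the lengths of the horizontal and vertical parts of the profile. From \eqref{elements} and the density of $W$,
\begin{align}
t_{\Pi K}(1/s)&=\omega_n\,\E\,r_K(s/W)^n,\label{t}\\
r_{\Pi K}(1/s)&=2\omega_{n-1}\int_{\xi>s}r^{n-1}(1-s^2/\xi^2)^{(n-1)/2}\,|dt|.\label{r}
\end{align}

Call $K$ \emph{regular} if $r_K$ and $t_K$ are continuous and strictly monotone on $(0,\infty)$. By \eqref{elements}, an element of slope $\xi\in(0,\infty)$ is spread with positive density over the slopes in $(1/\xi,\infty)$. Hence, if $K$ is not a cylinder, then $\Pi K$ has arbitrarily large finite slopes, and $\Pi^mK$ is regular for all $m\ge2$. For regular $K$ define
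$$w_K(\xi)=\frac{\xi\,t_K(\xi)}{r_K(\xi)}.$$
This is the modulus of the slope of the profile in the coordinates $(r^2,t^2)$, so it is constant for ellipsoids. The main observation of this section is that $\Pi$ averages it.

\begin{lemma}\label{avg}
Let $K$ be regular with $t_K(\infty)=0$. There are probability measures $\pi_s^K$ on $(s,\infty)$, $s>0$, such that
$$w_{\Pi K}(1/s)=\int\frac1{w_K}\,d\pi_s^K,$$
and $\inf_{s\le\xi_1/2}\pi_s^K([\xi_1,\xi_2])>0$ whenever $0<\xi_1<\xi_2<\infty$.
\end{lemma}

\begin{proof}
Let $\varrho(\xi)=r_K(\xi)\sqrt{1-s^2/\xi^2}$. This function increases from $0$ to $R_K$ on $(s,\infty)$. We claim that
$$r_{\Pi K}(1/s)=2\omega_{n-1}\int_s^\infty t_K\,d(\varrho^{n-1}),\qquad t_{\Pi K}(1/s)=2\omega_{n-1}\int_s^\infty\frac{s\,r_K}{\xi}\,d(\varrho^{n-1}).$$
The first formula is \eqref{r}, integrated by parts. For the second, put $\xi=s/\cos\phi$ and $r=r_K(\xi)$. An integration by parts gives
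$$\int_0^{\pi/2}r\cos\phi\;d\big((r\sin\phi)^{n-1}\big)=\frac{n-1}n\int_0^{\pi/2}r^n\sin^{n-2}\phi\,d\phi,$$
and $2\omega_{n-1}$ times the right-hand side is \eqref{t}.

Dividing the two formulas, we obtain the identity of the lemma with $d\pi_s^K$ proportional to $t_K\,d(\varrho^{n-1})$. This last measure has total mass at most $H_KR_K^{n-1}$. For $s\le\xi_1/2$, it gives $[\xi_1,\xi_2]$ mass at least
$$t_K(\xi_2)\,(3/4)^{(n-1)/2}\big(r_K(\xi_2)^{n-1}-r_K(\xi_1)^{n-1}\big)>0.\qedhere$$
\end{proof}

\begin{lemma}\label{fixed}
If $\Pi^2K$ is homothetic to $K$, then $K$ is a cylinder or an ellipsoid.
\end{lemma}

\begin{proof}
Suppose that $K$ is not a cylinder, and let $L=\Pi K$. Both bodies are regular, and each is a dilate of the projection body of the other.

\emph{Step 1: $t_K(\infty)=0$.} Let $\eta=t_K(\infty)/H_K\in[0,1)$. Since $r$ is a concave function of $t$,
$$\int r^{n-1}|dt|\ge R_K^{n-1}H_K\Big(\eta+\frac{1-\eta}n\Big).$$
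By \eqref{r}, $r_L(0)/R_L\le\eta/(\eta+\frac{1-\eta}n)$. By \eqref{t} applied to $L$, $\eta=(r_L(0)/R_L)^n$. If $\eta>0$, these two relations give $\frac{1+(n-1)\eta}n\le\eta^{(n-1)/n}$, which contradicts the strict arithmetic--geometric mean inequality. So $\eta=0$. In the same way, $t_L(\infty)=0$.

\emph{Step 2: $w_K$ is bounded.} By \eqref{r}, $r_L(1/s)\le Ct_K(s)$. Inserting this into \eqref{t} for $L$, and using that $t_K$ is bounded and $n\ge2$, we find
\begin{equation}\label{boot}
t_K(s)\le C_2\,\E\,t_K(sW)^2.
\end{equation}
By Step 1, for each $\epsilon>0$ there is $C_\epsilon$ such that $C_2t_K(s)^2\le\epsilon t_K(s)+C_\epsilon s^{-3/4}$ for all $s$. The numbers $M_T=\sup_s\min(s,T)^{3/4}t_K(s)$ are finite. Since $\min(s,T)\le W^{-1}\min(sW,T)$, inequality \eqref{boot} gives
$$M_T\le(\epsilon M_T+C_\epsilon)\,\E W^{-3/4}.$$
As $\E W^{-3/4}<\infty$, a small $\epsilon$ yields a bound on $M_T$ independent of $T$. Thus $t_K(s)\le Cs^{-3/4}$. A second use of \eqref{boot} gives $t_K(s)\le C\,\E\min(1,(sW)^{-3/2})\le C/s$. So $w_K$ is bounded on $[1,\infty)$.

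For $s\le1$, formula \eqref{r} for $L$ gives $r_K(s)\ge c\,t_L(2/s)$. By \eqref{t}, $t_L(2/s)\ge\omega_nr_K(1)^n\,\mathbb P(W\le s/2)\ge cs$. So $w_K$ is bounded on $(0,1]$ as well.

\emph{Step 3: $w_K$ is constant.} Let $b=\sup w_K$. By Lemma \ref{avg}, $1/w_L\le b$ everywhere. Suppose that $w_K\not\equiv b$. Then $\max w_K<b$ on some interval $[\xi_1,\xi_2]$. By Lemma \ref{avg}, there is $b'<b$ such that $1/w_L\le b'$ on $[s_0,\infty)$, where $s_0=2/\xi_1$. Now apply the lemma to $L$:
$$w_K(1/s)=\int\frac1{w_L}\,d\pi_s^L\le b-(b-b')\,\pi_s^L([s_0,\infty)).$$
The last measure equals $1$ for $s\ge s_0$. For $s\le s_0$ it is at least $\pi_s^L([2s_0,3s_0])\ge c>0$. Hence $\sup w_K<b$, a contradiction.

So $w_K\equiv b$. This forces $r_K(0)=0$ and $t\,dt+b\,r\,dr=0$ along the whole profile. Therefore $K$ is an ellipsoid.
\end{proof}

It remains to show that an orbit cannot approach the cylinder. Let $\widehat K$ be the image of $K$ under the diagonal map that makes $R_K=H_K=1$. Let $Z$ be the cylinder normalized in this way. Note that $\widehat{\Pi K}$ depends only on $\widehat K$.

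\begin{lemma}\label{repel}
If $K$ is not a cylinder, then $\widehat{\Pi^mK}$ does not converge to $Z$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
On the profile of a normalized body $M$, consider the measure $d\nu_M=\sqrt{dr\,|dt|}$, carried by the slopes in $(0,\infty)$. Put $\gamma=\int r^{n-1}|dt|\le1$. By \eqref{elements}, the elements of $M'=\widehat{\Pi M}$ satisfy
\begin{equation}\label{transfer}
d\nu_{M'}=\gamma^{-1/2}r^{n-1}\sqrt{nW/\E W}\,d\nu_M,\qquad\log\xi'=-\log\xi+\log(n\,\E W/W)+\log\gamma.
\end{equation}
Since $0<W<1$ almost surely,
$$\E\sqrt{nW/\E W}\ge\sqrt{n\,\E W}>\sqrt{n\,\E W^2}=1.$$
So we can fix $a>0$ such that the positive functional $\mathcal E[g]=\E\big[g\sqrt{nW/\E W}\,\mathbf 1_{W>a}\big]$ has $\mathcal E[1]>1$. Choose $x_0$ so that $U=\log(n\,\E W/W)-2x_0$ satisfies $\mathcal E[U]=0$. On $\{W>a\}$ the variable $U$ takes both signs, and $|U|\le A$ for some $A$.

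Let $\Psi(x)=\max(1-|x|/T,0)$, where $T$ is so large that $(1-2A/T)\,\mathcal E[1]>1$. Then
$$\mathcal E[\Psi(U-x)]>\Psi(x)\qquad\text{for all }|x|\le T.$$
For $|x|\le A$ this follows from the choice of $T$. For $A\le|x|<T$ it follows from Jensen's inequality, since $\Psi$ is even and convex on $[0,\infty)$. For $|x|=T$ the left-hand side is positive and the right-hand side is zero. By compactness, there is $\epsilon>0$ such that
\begin{equation}\label{gain}
(1-\epsilon)^{n-1}\,\mathcal E[\Psi(U-x+y)]\ge\Psi(x)\qquad\text{for }|x|\le T,\ |y|\le\epsilon.
\end{equation}

Define $I(M)=\int\Psi(\log\xi-x_0)\,d\nu_M$. As $M\to Z$ we have $\gamma\to1$. Also, by concavity of the profile, $r\to1$ uniformly on the part where $\xi\ge e^{x_0-T}$. This has two consequences. First, $I(M)\to0$ as $M\to Z$, because $d\nu_M=\sqrt\xi\,dr$ and the integrand vanishes unless $|\log\xi-x_0|\le T$. Second, \eqref{transfer} and \eqref{gain} give $I(M')\ge I(M)$ for all $M$ close enough to $Z$.

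If $\widehat{\Pi^mK}\to Z$, then $I(\widehat{\Pi^mK})$ is eventually nondecreasing and tends to $0$. But it is positive for $m\ge2$, because $\Pi^mK$ is regular. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rev}]
Replace $K$ by the origin-symmetric body whose surface area measure is the even part of $S_K$. This is again a body of revolution, with the same projection body. It is not a cylinder, since $S_K$ is not concentrated on the poles and the equator.

The bodies $K_m=\widehat{\Pi^mK}$ lie between a fixed double cone and $Z$, so they form a precompact sequence. By Lemma \ref{repel}, it has a limit point $K_*\ne Z$. By \eqref{schn}, the sequence $P(K_m)$ is nonincreasing, and the continuity of $P$ and $\Pi$ gives $P(\Pi K_*)=\lim P(K_m)=P(K_*)$. The equality case of \eqref{schn} shows that $K_*$ is homothetic to $\Pi^2K_*$. By Lemma \ref{fixed}, $K_*=B$. So some iterate of $K$ satisfies the hypothesis of Theorem \ref{main}, and the estimate follows.

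If a body of revolution other than a cylinder is affinely equivalent to $\Pi^jK$ for some $j\ge1$, then $d_{BM}(\Pi^{jm}K,B)$ does not depend on $m$. It therefore equals $1$, and the body is an ellipsoid.
\end{proof}

We have not settled the suggestion of \cite{SZ} for general bodies far from the ball, since Lemma \ref{avg} relies on rotational symmetry. It is natural to expect that every solution of $\Pi^2K=cK$ is a linear image of a product of balls and symmetric bodies of dimension at most two.

\end{document}
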